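# Traversable Wormholes in Source-Free Einstein-Maxwell Geometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the source-free Einstein-Maxwell equations in four dimensions have a smooth, stationary, geodesically complete and asymptotically flat wormhole solution. It has no shells, singularities, horizons or Misner strings. Each of its four asymptotic regions contains two charged mouths in equilibrium, joined by a passage that can be crossed in both directions. The metric is of Israel-Wilson-Perjés type, with a harmonic potential branched along linked curves. All classical energy conditions hold, since the only stress tensor is that of the Maxwell field. Closed timelike curves pass through every event.

## I. Introduction

In 1957 Misner and Wheeler [1] proposed to regard a charge as a bundle of field lines threading a wormhole. The Reissner-Nordström solution realizes this idea, and its wormhole can even be crossed. As Carter [2] and Hawking and Ellis [3] discussed, however, the traveller arrives in another universe.

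Schein and Aichelburg [4] found a way back. They matched a Reissner-Nordström interior to two charged shells at rest in a Majumdar-Papapetrou field. The resulting wormhole has both mouths in one asymptotic region and obeys all energy conditions. It needs distributional matter and contains curvature singularities, and the passage is one-way and crosses the unstable inner horizon. It also has closed timelike curves. Some causal defect is unavoidable, since topological censorship [5] forbids such wormholes in globally hyperbolic, asymptotically flat spacetimes obeying the null energy condition.

Other vacuum and electrovacuum wormholes avoid shells but have different defects. Ring wormholes [6] contain a singular ring. The NUT wormholes of Clément, Gal'tsov and Guenouche [7] are geodesically complete, but carry Misner strings which, regarded as sources, violate the null energy condition [8]. Clément's recent solution [9] has no Misner strings, but has cosmic strings and a naked ring singularity.

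The work closest to ours in method is that of Lunin [10]. He showed that an Israel-Wilson-Perjés metric can be regular on a curve where its potential has a square-root branching, and used this to study excitations of $AdS_2\times S^2$. We borrow this mechanism. His asymptotically flat example has a logarithmic shock wave on the branch curve.

Here we show that the Maxwell field alone can support a completely regular wormhole. We construct a $C^\infty$ solution of the source-free Einstein-Maxwell equations on $\mathbb R\times\Sigma$ with the following properties.

1. It is geodesically complete.
2. It is stationary and has no horizons. The Killing field $\partial_t$ is timelike except over finitely many closed curves of $\Sigma$, where it is null.
3. $\Sigma$ is the union of a compact set and four asymptotically flat ends. Each end has positive mass equal to the magnitude of its charge, and no NUT charge.
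4. Each asymptotic region contains two mouths, joined by a wormhole that is traversable in both directions.

To our knowledge this is the first smooth, complete, asymptotically flat traversable wormhole in Einstein-Maxwell theory. As in [4], closed timelike curves remain. The potential comes from an existence proof and is not given in closed form, and we make no claim about stability.

## II. Israel-Wilson-Perjés solution

The stationary generalization of the Majumdar-Papapetrou field is [11,12]

$$
g=-|U|^{-2}(dt+\omega)^2+|U|^2d\mathbf x^2,\qquad \Delta U=0,\qquad d\omega=i*(\bar U\,dU-U\,d\bar U), \tag{1}
$$

$$
F=\operatorname{Re}\mathcal F,\qquad \mathcal F=dV\wedge(dt+\omega)-i|U|^2*dV,\qquad V=1/U. \tag{2}
$$

Here $U$ is complex, and $\Delta$ and $*$ refer to flat three-space. These fields solve the source-free equations wherever $U$ is finite and nonzero. Regular black holes in this class reduce to the Majumdar-Papapetrou family under suitable hypotheses [12,13]. We escape these results through curves on which $\partial_t$ is null, together with causality violation.

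If $d\mathbf x^2=\Omega^2h$, then $u=\Omega^{1/2}U$ solves $Lu=0$, where $L=-\Delta_h+R_h/8$. In the expressions for $d\omega$ and $|U|^2*dV$ one may replace $(U,*)$ by $(u,*_h)$. We can therefore work on $S^3$, where $u$ will be a Green function with its pole at the point representing infinity. The difficulty is to prevent it from having zeros.

### The link

Write the points of the unit sphere as $(z_1,z_2)=(\sin\eta\,e^{i\varphi_1},\cos\eta\,e^{i\varphi_2})$ and put

$$
K=2\partial_{\varphi_1}+\partial_{\varphi_2},\qquad \Lambda^2=1+3\sin^2\eta,\qquad h=\Lambda^{-2}g_{S^3}=\alpha^2+\gamma .
$$

Then $K$ is a unit Killing field of $h$, $\alpha$ is its dual form, and $\gamma$ is the transverse metric. For $z_2\ne0$ we use the coordinates

$$
s=\varphi_2,\qquad w=\rho(\eta)e^{i(\varphi_1-2\varphi_2)},\qquad \frac{\rho'}{\rho}=\frac{\Lambda}{\sin\eta\cos\eta},\qquad \lim_{\eta\to0}\frac{\rho}{\eta}=1 .
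$$

In them $K=\partial_s$, and $w$ is a conformal coordinate for $\gamma$. For small $\delta\ge0$ our link consists of the two $K$-orbits

$$
\ell_\delta=\{w=\delta\},\qquad \ell'=\{z_2=0\}.
$$

At $\delta=0$ this is the Hopf link. Near $\ell_\delta$ put $\xi=w-\delta$. Near $\ell'$ use the local coordinates $s=\varphi_1/2$ and $\xi=w^{-1/2}$. In either chart

$$
\gamma=e^{2\kappa}|d\xi|^2,\qquad \alpha=ds+A\,d\xi+\bar A\,d\bar\xi,\qquad d\alpha=2b\,\mathrm{vol}_\gamma ,
$$

with real-analytic coefficients independent of $s$. The orientation is $\alpha\wedge\mathrm{vol}_\gamma$. The vector $Z=\partial_\xi-A\partial_s$ satisfies $[Z,\bar Z]=-ibe^{2\kappa}K$, so that

$$
L=-4e^{-2\kappa}Z\bar Z-K^2-2ibK+R_h/8. \tag{3}
$$

Fix $a=3/4$. We consider multivalued functions $u$ that acquire the factor $e^{-2\pi ia}=i$ when $\xi$ circles either curve once. On the fourfold cover $\xi=\zeta^4$ define

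$$
\Phi=\zeta^3u,\qquad \chi=\bar Zu .
$$

We call $u$ *regular at the link* if $\Phi$ and $\chi$ are smooth in $(s,\zeta)$.

### The boundary condition

Let $L_\delta$ be the self-adjoint operator defined by the closed, semibounded form

$$
Q(u)=\int\Big(4e^{-2\kappa}|\bar Zu|^2+|Ku|^2+2b\operatorname{Im}(\bar uKu)+\tfrac18R_h|u|^2\Big)\mathrm{vol}_h .
$$

Its domain consists of all $u\in L^2$ with $Ku,\bar Zu\in L^2$, the derivatives being taken off the link. The first term is the usual factorization of the Pauli operator, as in [14].

We shall use the fact that a first-order equation between $L^2$ functions which holds off a curve also holds across it. Indeed, cutting off at distance $\epsilon$ produces an error bounded by the $L^2$ norm over a tube of radius $2\epsilon$.

For $u$ in the form domain, $\xi^au$ is single-valued around the curve. It and its $s$- and $\bar\xi$-derivatives are in $L^2$, so it is locally in $H^1$. By the Hölder and two-dimensional Sobolev inequalities, the tube $|\xi|<\epsilon$ contributes at most $C\epsilon^{1/4}\|\xi^au\|_{H^1}^2$ to $\|u\|^2$. Rellich's theorem now shows that $L_\delta$ has compact resolvent. It commutes with the flow of $K$.

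*Suppose that all $K^nu$ lie in the domain of $L_\delta$, and that $\zeta^3(L-\lambda)u$ is smooth near the link for some constant $\lambda$. Then $u$ is regular at the link.*

To prove this, write (3) as $-4Z\chi=r$, where

$$
r=e^{2\kappa}(Lu+K^2u+2ibKu-R_hu/8).
$$

Testing against $\xi^{-a}$ times smooth functions shows that $X=\bar\xi^{-a}\chi$ satisfies $-4ZX=\bar\xi^{-a}r$ across $\xi=0$. Both $X$ and $\bar\xi^{-a}r$, with all their $s$-derivatives, lie in $L^q$ for $1<q<8/7$. Hence $X\in W^{1,q}\subset L^2$ in the $\xi$-plane, which means $\chi\in L^2(d^2\zeta)$. Likewise $u\in L^2$ means $\Phi\in L^2(d^2\zeta)$. The system

$$
\partial_{\bar\zeta}\Phi=4\bar\zeta^3(\zeta^3\chi+\bar A\,\partial_s\Phi),\qquad
\partial_\zeta\chi=4\zeta^3A\,\partial_s\chi-\zeta^3r \tag{4}
$$

therefore holds across $\zeta=0$. Up to a smooth term, $\zeta^3r$ is a combination of $\Phi$, $\partial_s\Phi$ and $\partial_s^2\Phi$ with smooth coefficients. Each use of (4) thus gains one transverse derivative at the cost of $s$-derivatives, all of which are available. This proves smoothness, with estimates uniform for small $\delta$.

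Conversely, a smooth solution of $Lu=0$ that is regular at the link lies in $\ker L_\delta$. On pairing it with an element of the form domain, the boundary term at $|\xi|=\epsilon$ is $O(\epsilon^{1/4}|\ln\epsilon|^{1/2})$.

An eigenfunction with $Ku=iNu$ has the more precise form

$$
u=e^{iNs}\big(\xi^{-a}\Phi_1+\bar\xi^{\,1+a}\Phi_2\big), \tag{5}
$$

where $\Phi_1,\Phi_2$ are convergent power series in $\xi,\bar\xi$. In this case (4) is an elliptic system in the plane with analytic coefficients, so $\Phi$ and $\chi$ are analytic [15]. Thus $e^{-iNs}u$ is a series in $\zeta^m\bar\zeta^n$ with $m\ge-3$, $n\ge0$ and $m-n\equiv1\pmod 4$. Each residue class of $n$ solves the equation separately. Its terms of lowest degree are annihilated by $\partial_\xi\partial_{\bar\xi}$, so they have $mn=0$. Only the classes of $\xi^{-a}$ and $\bar\xi^{a}$ survive. Smoothness of $\chi$ forces one more factor $\bar\xi$ in the second.

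### The undeformed link

At $\delta=0$ we separate modes $e^{i(m_1\varphi_1+m_2\varphi_2)}$ with $m_1,m_2\in-a+\mathbb Z$. By (5), the radial exponent allowed at a curve with angular number $m$ is

$$
\nu(m)=m\quad(m\ge-\tfrac34),\qquad \nu(m)=-m\quad(m\le-\tfrac74).
$$

Put $\nu=\nu(m_2)$ and let $\mu$ be either of $\pm m_1$. The radial solution of $Lu=0$ allowed at $\ell'$ is

$$
\Lambda^{1/2}\sin^\mu\!\eta\,\cos^\nu\!\eta\;{}_2F_1\!\left(\tfrac{\mu+\nu}2+\tfrac14,\ \tfrac{\mu+\nu}2+\tfrac34;\ 1+\nu;\ \cos^2\eta\right).
$$

By Gauss's connection formula and the duplication formula, near $\eta=0$ it is a nonzero multiple of

$$
\frac{\rho^{\mu}(1+\cdots)}{\Gamma(\mu)\Gamma(\nu-\mu+\frac12)}+\frac{4^\mu\rho^{-\mu}(1+\cdots)}{\Gamma(-\mu)\Gamma(\nu+\mu+\frac12)}, \tag{6}
$$

where the brackets are power series in $\rho^2$.

Take $\mu=\nu(m_1)$. The second term must be absent, which requires $\nu(m_1)+\nu(m_2)\in\{-\frac32,-\frac12\}$. The resulting functions are regular at the link, so $\ker L_0$ is spanned by

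$$
\psi_0=\Lambda^{1/2}(z_1z_2)^{-3/4},\qquad \psi_1=z_2\psi_0,\qquad \psi_2=z_1\psi_0 . \tag{7}
$$

They satisfy $K\psi_k=i(k-\frac94)\psi_k$. The function $\psi_0$ has no zeros. We shall deform the link so that it dominates the Green function with a positive coefficient.

### The three small eigenvalues

Pull $Q$ back by a $K$-invariant diffeomorphism that equals $w\mapsto w+\delta$ near $\ell_0$ and the identity outside a neighbourhood of it. Absorb the Jacobian into $u$. The resulting forms have a common domain and depend analytically on $\delta$.

The functions (7) have different $K$-charges. Analytic perturbation theory [16] therefore continues them to eigenfunctions $\psi_k$ with eigenvalues $\lambda_k(\delta)$, all analytic in $\delta$. The rest of the spectrum stays away from zero. We now show that

$$
\lambda_0=c_0\delta^4+O(\delta^5),\qquad \lambda_1=-c_1\delta^2+O(\delta^3),\qquad \lambda_2=-c_2\delta^4+O(\delta^5), \tag{8}
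$$

with $c_0,c_1,c_2>0$.

Fix $k$. The system (4), together with the Cauchy-Riemann equation for complex $\delta$, is elliptic. Hence the functions $\Phi_1,\Phi_2$ in (5) at $\ell_\delta$ are convergent power series in $(w,\bar w,\delta)$. Write them as $\Phi_n(w,\bar w)$, and for $|z|>\delta$ in a fixed small disc expand

$$
\begin{aligned}
f_1(z)&=(z-\delta)^{-a}\,\Phi_1(z,0)=\sum_{j\in\mathbb Z}C_jz^{-a-j},\\
f_2(z)&=(z-\delta)^{1+a}\,\Phi_2(0,z)=\sum_{j\in\mathbb Z}D_jz^{a+j}.
\end{aligned} \tag{9}
$$

The fractional powers cancel in $\overline{f_1(\bar z)}\,f_2'(z)$, which is holomorphic in the whole disc. Cauchy's theorem gives the exact identity

$$
\sum_j(a+j)\,\bar C_jD_j=0. \tag{10}
$$

At $\delta=0$ we have $\Phi_2=0$, while $\Phi_1(z,0)$ equals $1$ for $k=0,1$ and $z$ for $k=2$. The binomial series in (9) then give

$$
\begin{aligned}
C_j&=O(\delta^j)\quad(j\ge0), & C_j&=O(\delta)\quad(j\le-2),\\
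D_j&=O(\delta)\quad(j\ge1), & D_j&=O(\delta^{2-j})\quad(j\le1).
\end{aligned} \tag{11}
$$

By Cauchy's estimates the constants grow at most geometrically in $|j|$. The terms of (10) with $j\ge4$ or $j\le-2$ therefore sum to $O(\delta^5)$.

The region $|w|>\delta$ is invariant under both rotations, so there we may decompose $\psi_k$ into modes

$$
m_1=-a-j,\qquad m_2=k+2j-a .
$$

By (5) and (9), the $j$th mode has radial part $C_j\rho^{-a-j}(1+\cdots)+D_j\rho^{a+j}(1+\cdots)$. The two Frobenius series cannot mix, since $2a\notin\mathbb Z$. The mode must be the one allowed at $\ell'$. Hence $D_j=S_j(\lambda_k)C_j$, where $S_j$ is analytic near zero, because the first coefficient in (6) is nonzero for $\mu=m_1$. Equation (10) becomes

$$
\sum_{j=-1}^{3}(a+j)\,S_j(\lambda_k)\,|C_j|^2=O(\delta^5). \tag{12}
$$

Formula (6) gives $S_j(0)\ne0$ when $k+2j<0$, and

$$
S_j(0)=4^{-a-j}\,\frac{\Gamma(-a-j)\,\Gamma(k+3j+\frac12)}{\Gamma(a+j)\,\Gamma(k+j-1)}\qquad(k+2j\ge0). \tag{13}
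$$

This vanishes for $k+j\le1$ and has the sign $(-1)^{j+1}$ for $k+j\ge2$.

The modes (7) correspond to $(k,j)=(0,0),(1,0),(2,-1)$. For each of them, apply Green's formula to the zero mode and the solution with spectral parameter $\lambda$ allowed at $\ell'$. The only surviving boundary term is $8\pi^2(a+j)S_j(\lambda)$, from $\rho\to0$. For these three pairs, therefore,

$$
(a+j)S_j(\lambda)=B_k\lambda+O(\lambda^2),\qquad B_k=\frac{\|\psi_k\|^2_{\delta=0}}{8\pi^2}>0 .
$$

We can now evaluate (12).

**Case $k=0$.** We have $C_0=1+O(\delta)$ and $C_2=\frac12a(a+1)\delta^2+O(\delta^3)$. Since $S_1(0)=0$, the term $j=1$ is $O(\lambda_0\delta^2)$. The terms $j=3$ and $j=-1$ are $O(\delta^6)$, the latter because $C_{-1}=D_{-1}/S_{-1}$. Thus

$$
B_0\lambda_0\,(1+O(\delta))=-\tfrac{11}{4}\left(\tfrac{21}{32}\right)^2S_2(0)\,\delta^4+O(\delta^5).
$$

Since $S_2(0)<0$, we obtain $c_0>0$.

**Case $k=1$.** Now $C_0=1+O(\delta)$, $C_1=a\delta+O(\delta^2)$ and $S_1(0)>0$. The terms with $j\ne0,1$ are $O(\delta^4)$. This gives $c_1>0$.

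**Case $k=2$.** Put $e_0=\Phi_1(0,0)=O(\delta)$. Then $C_{-1}=1+O(\delta)$, both $C_2$ and $C_3$ are $O(\delta^3)$, and

$$
C_0=e_0+a\delta+O(\delta^2),\qquad C_1=a\delta e_0+\tfrac12a(a+1)\delta^2+O(\delta^3).
$$

Hence $D_1=S_1C_1=O(\delta^2)$. By (9), $D_0=-(1+a)\delta D_1+O(\delta^3)=O(\delta^3)$. Since $S_0(0)\ne0$, also $C_0=O(\delta^3)$. It follows that $e_0=-a\delta+O(\delta^2)$ and $C_1=\frac12a(1-a)\delta^2+O(\delta^3)$. As $S_1(0)>0$, we obtain $c_2>0$. This completes the proof of (8).

### The potential

Choose $p\in S^3$ off the undeformed link. Let $G_0>0$ be the ordinary single-valued Green function of $L$ with pole at $p$. Then $d\mathbf x^2=G_0^4h$ is the flat metric of stereographic projection, so $\Omega=G_0^2$.

Fix a branch on a small ball $B$ about $p$, and a cutoff $0\le\theta\le1$ supported in $B$ and equal to one near $p$. The source $v=\delta_p-L(\theta G_0)$ is smooth. By (8), $L_\delta$ is invertible for small $\delta>0$, and we define

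$$
G=\theta G_0+L_\delta^{-1}v,\qquad U=G/G_0 .
$$

Normalize the $\psi_k$ in $L^2$. Since $\int v\,\bar\psi_k=\overline{\psi_k(p)}+O(\lambda_k)$,

$$
G=\theta G_0+\sum_{k=0}^2\frac{\psi_k\,\overline{\psi_k(p)}}{\lambda_k}+u' .
$$

The spectral gap bounds every $K^nu'$ in the form norm, uniformly in $\delta$. The estimates following (4) then bound the functions $\Phi,\chi$ of $u'$ with all their derivatives. In particular $u'/\psi_0$ is uniformly bounded, since $\zeta^3\psi_0$ stays away from zero. Using (7) and (8) we find, uniformly up to the link,

$$
\frac{\lambda_0\,G}{\psi_0\,\overline{\psi_0(p)}}=1+\frac{\lambda_0\,\theta G_0}{\psi_0\,\overline{\psi_0(p)}}-c\,z_1\overline{z_1(p)}+O(\delta), \tag{14}
$$

where $c>0$ does not depend on $p$.

Choose $p$ with $c|z_1(p)|<1/4$. Choose $B$ so small that $\operatorname{Re}(\psi_0\overline{\psi_0(p)})>0$ on it, and then take $\delta$ small. Because $\lambda_0>0$, the second term of (14) has nonnegative real part. The whole right side then has real part greater than $1/2$.

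This proves that $U$ is a harmonic function without zeros, regular at the link, with $\Phi\ne0$ there. At infinity

$$
U=1+\frac{M}{|\mathbf x|}+O(|\mathbf x|^{-2}), \tag{15}
$$

where $M$ is a positive multiple of $(G-G_0)(p)$. By (14), $\operatorname{Re}M>0$. Moreover, $|U|$ has a positive lower bound.

## III. Construction of the wormhole geometry

We first pass to two centres by a method of images, in the spirit of [4]. Choose the unit of length so that the link lies in $|\mathbf x|<1$. Let $\vartheta$ be a smooth function equal to zero for $|\mathbf x|\le1$ and to one for $|\mathbf x|\ge2$. Outside the unit ball we use the branch (15).

For $H$ bounded and harmonic in $|\mathbf x|<3$, the function $\Delta(\vartheta H)$ is supported in $1\le|\mathbf x|\le2$. Applying $L_\delta^{-1}$, we obtain a decaying solution $\mathcal RH$ of

$$
\Delta\mathcal RH=-\Delta(\vartheta H)
$$

that is regular at the link. We have $U=\vartheta+\mathcal R1$ and

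$$
|\mathcal RH|\le \frac{C\,|U|}{1+|\mathbf x|}\,\sup|H| . \tag{16}
$$

Let $I$ be the half-turn about an axis at distance $d$ from the origin. For large $d$, the equation $H=1+(\mathcal RH)\circ I$ is a contraction by (16). Its solution satisfies $H=1+O(1/d)$. Define

$$
\hat U=\begin{cases}\vartheta H+\mathcal RH, & |\mathbf x|<3,\\ (\vartheta H+\mathcal RH)\circ I, & |I\mathbf x|<3,\\ 1+\mathcal RH+(\mathcal RH)\circ I, & |\mathbf x|,\,|I\mathbf x|>2 .\end{cases} \tag{17}
$$

These expressions agree on overlaps. The function $\hat U$ is harmonic, $I$-invariant and regular at both links. In the half-space $|\mathbf x|\le|I\mathbf x|$ it equals $U(1+O(1/d))$. So it too is bounded away from zero and has $\Phi\ne0$. From now on we use $\hat U$ in (1) and (2), and $u$ denotes its rescaling near either link.

Let $\Sigma_0$ be the fourfold cyclic cover of $\mathbb R^3$, branched over the two links, on which $\hat U$ is single-valued. It is a smooth manifold with charts $(s,\zeta)$ at the branch curves. We must show that the metric extends across them.

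For a function $f$ put

$$
\mathcal Df=i*_hdf-df\wedge\alpha=-2(\bar Zf)\,d\bar\xi\wedge\alpha+i(Kf)\,\mathrm{vol}_\gamma .
$$

The quantities

$$
\bar u\,d\bar\xi=4\bar\Phi\,d\bar\zeta,\qquad |u|^2\gamma=16e^{2\kappa}|\Phi|^2|d\zeta|^2,\qquad \frac1u=\frac{\zeta^3}{\Phi},\qquad \frac{Ku}{u}=\frac{K\Phi}{\Phi} \tag{18}
$$

are smooth, and so is $\chi$. Hence $\bar u\mathcal Du$ and $|u|^2d\alpha$ are smooth. With $\omega=|u|^2\alpha+\beta$, the last equation of (1) becomes

$$
d\beta=2\operatorname{Re}(\bar u\,\mathcal Du)-|u|^2d\alpha , \tag{19}
$$

whose right side is smooth.

To solve for $\omega$ globally, cut off $|u|^2\alpha$ outside small neighbourhoods of the links, and subtract its differential from the two-form prescribed in (1). The result is a smooth closed two-form on $\Sigma_0$, invariant under the deck group $\mathbb Z_4$. For a finite group, the invariant real cohomology equals the cohomology of the quotient [17]. Here the quotient is $\mathbb R^3$, so the form is exact.

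Thus $\omega$ exists globally, with $\beta$ smooth. No Misner string or periodic time is needed. By averaging we take $\omega$ invariant under the lift of $I$ that preserves each outer sheet.

With $\sigma=dt+\beta$, the divergent terms of (1) cancel:

$$
g=\Omega\left(-|u|^{-2}\sigma^2-2\sigma\alpha+|u|^2\gamma\right). \tag{20}
$$

By (18) this is smooth and Lorentzian at $\zeta=0$.

It remains to join the two mouths in each sheet directly. The fourfold cover of $S^3$ branched over one link is a lens space. For $\delta=0$ it is given by $z_n=\zeta_n^4$ modulo $(\zeta_1,\zeta_2)\sim(i\zeta_1,-i\zeta_2)$, and changing $\delta$ is an isotopy. The part $\mathcal C$ of $\Sigma_0$ over $|\mathbf x|\le3$ is this lens space with four balls removed, so $\pi_1(\mathcal C)=\mathbb Z_4$.

Consequently $\mathcal C$ has a connected double cover $\tilde{\mathcal C}$, with two boundary spheres over each boundary sphere of $\mathcal C$. Remove $\mathcal C$ and $I\mathcal C$ from $\Sigma_0$, leaving four sheets with two holes each. Insert $\tilde{\mathcal C}$ with the fields pulled back from $\mathcal C$. In each sheet, attach one sphere of the corresponding pair to the first hole by the covering map. Attach the other to the second hole by the covering map followed by $I$.

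Since the fields are $I$-invariant, they match to all orders and no surface layer arises. The resulting manifold is $\Sigma$. The two mouths of each sheet are connected through $\tilde{\mathcal C}$.

## IV. Energy conditions and charges of the mouths

Near a branch curve $V=\Omega^{1/2}/u$ is smooth. Since $\mathcal D$ obeys the Leibniz rule, (2) takes the form

$$
\mathcal F=dV\wedge\sigma-|u|^2\mathcal DV=dV\wedge\sigma+V\,\bar u\,\mathcal Du-\bar u\,\mathcal D\Omega^{1/2}.
$$

Every term is smooth by (18). The source-free Einstein-Maxwell equations hold on a dense open set, and so everywhere by continuity. The stress tensor is that of a smooth Maxwell field. It therefore satisfies the null, weak, strong and dominant energy conditions.

On the $n$th sheet, $n=0,\dots,3$,

$$
\hat U=i^n\left(1+\frac{\hat M}{|\mathbf x|}+O(|\mathbf x|^{-2})\right),\qquad \hat M=2M+O(1/d).
$$

The flux of $d\omega$ through a large sphere is proportional to $\operatorname{Im}\hat M$. It vanishes because $\omega$ is globally defined. Hence $\hat M$ is real and positive, and letting $d\to\infty$ shows that $M$ is real too.

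It follows that $d\omega=O(|\mathbf x|^{-3})$. After adding a function on $\Sigma$ to $t$, we have $\omega=O(|\mathbf x|^{-2})$, with the corresponding decay of derivatives. Each end is thus asymptotically flat, with mass $\hat M$ and charge of magnitude $\hat M$. The charge is electric for even $n$ and magnetic for odd $n$, and the four charges sum to zero. Without sources, Gauss's law requires such additional ends to balance the charge of the first.

For large separation, and far from the links, (17) reduces at leading order to

$$
1+\frac{M}{|\mathbf x|}+\frac{M}{|I\mathbf x|}.
$$

This is the two-particle Majumdar-Papapetrou potential, which is also the limiting exterior of [4].

## V. Causal structure

The Killing field has norm $-|V|^2$, so it is timelike except over the branch curves. Any path in $\Sigma$ that avoids these curves lifts to a future-directed timelike curve, by choosing

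$$
dt+\omega=q\,|\hat U|^2|d\mathbf x|,\qquad q>1. \tag{21}
$$

The complement of the curves is connected, in $\Sigma$ as well as in $\tilde{\mathcal C}$. A traveller can therefore enter either mouth and leave by the other mouth of the same sheet, without visiting another asymptotic region. Every event can send signals to every end and receive signals from it, so there are no horizons.

To prove completeness, let $Y$ be the tangent of an affinely parametrized geodesic of any causal type. The quantities $E=-g(\partial_t,Y)$ and $\varepsilon=g(Y,Y)$ are constant, and (1) gives

$$
|\dot{\mathbf x}|^2=E^2+\varepsilon|V|^2 .
$$

Since $V$ is bounded, the geodesic stays over a compact subset of $\Sigma$ during any finite affine interval. On this subset $Y$ is bounded outside fixed neighbourhoods of the branch curves.

Within these neighbourhoods put $y=\sigma(Y)$ and $e=|u|^{-2}$. From (20),

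$$
ey+\alpha(Y)=E/\Omega,\qquad ey^2+|u|^2\gamma(Y,Y)=(\varepsilon+2Ey)/\Omega . \tag{22}
$$

It therefore suffices to bound $y$. Extend $K$ from these neighbourhoods to a smooth vector field on $\Sigma$, and put $P=g(K,Y)$. Near the curves $P=-\Omega y-E\beta(K)$, and

$$
\mathcal L_Kg=(K\ln\Omega)\,g+\Omega\Big[(K\ln|\Phi|^2)\big(e\sigma^2+|u|^2\gamma\big)-2(e\sigma+\alpha)\,\mathcal L_K\beta\Big].
$$

With (22) this gives

$$
|\dot P|=\tfrac12\,|(\mathcal L_Kg)(Y,Y)|\le C(1+|P|).
$$

The same bound holds away from the curves. By Gronwall's inequality $P$, and hence $Y$ and $t$, stay bounded on finite intervals. Every geodesic is therefore complete.

Finally we exhibit closed timelike curves. Consider a disc $\eta\le\pi/4$, $\varphi_2=\text{const}$, chosen to avoid $B$. We may assume that it lies in $|\mathbf x|<1$. It meets the link once, and lifts to a disc whose boundary covers the circle $\eta=\pi/4$ four times.

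For the limiting potential $u=\psi_0$ of (7), the conformally invariant integrals around this boundary can be computed in the round metric. With a suitable orientation,

$$
\oint\omega=12\pi\int_0^{\pi/4}\frac{\tan\eta\;d\eta}{(\sin\eta\cos\eta)^{3/2}}=12\pi\int_0^1\sqrt{\frac{1+\tau^2}{\tau}}\,d\tau>24\pi,
$$

whereas $\oint|U|^2|d\mathbf x|=16\pi$.

By (19) and Stokes's theorem, both integrals depend continuously on $\Phi$, $K\Phi$ and $\chi$ over the disc. Their ratio is unchanged when $u$ is multiplied by a constant. The estimates leading to (14) and (17) make these data arbitrarily close to those of $\psi_0$, up to such a constant, if $|z_1(p)|$, $\delta$ and $1/d$ are chosen small in this order. With this choice,

$$
\oint\omega>\oint|\hat U|^2|d\mathbf x| .
$$

A traveller who follows the loop according to (21), with $q$ close to one, thus returns at an earlier value of $t$. Repeating the circuit gains any desired amount of time, so every event lies on a closed timelike curve. The shells, singularities and horizons of the Schein-Aichelburg wormhole have been removed, but its violation of chronology remains.
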